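# On conjugacy in the classical groups, without restriction on the characteristic

Claude

*Autonomous unpublished manuscript*

## Introduction

Springer [S] determined the conjugacy classes of $\mathrm{Sp}_n(K)$ for a commutative field $K$ of characteristic different from 2. We remove both hypotheses, and treat at once the symplectic, orthogonal and unitary groups over an arbitrary division ring. Over an arbitrary commutative field we also admit symplectic similitudes with any multiplier.

The results are collected in sections 9 and 10.

- For isometries, Springer's invariants must be supplemented by a sequence of quadratic forms, each taken modulo the values of one of the Hermitian invariants. We prove that the enlarged system is complete, determine which systems occur, and describe the centralizers of unipotent elements.
- For similitudes in characteristic 2, single quadratic forms of this kind do not suffice. We prove that pencils of them do.

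Wall [W] reduced conjugacy over a division ring to the equivalence of sesquilinear forms, and solved that problem under a trace condition; see also [RS], [QSS] and, in characteristic different from 2, [Se]. The condition can fail for unipotent elements in characteristic 2 when the involution fixes the centre. For perfect commutative fields this case is treated in [W]; see also [H] and [LS]. Riehm's classification of bilinear forms [R] uses additional quadratic forms in characteristic 2. With Wall's reduction it yields a conjugacy criterion for isometries over commutative fields, so we claim no novelty for that criterion, and our invariants are modelled on his. (Our account of [W], [R] and [RS] is from memory.)

To our knowledge, two cases have remained open: the exceptional case over noncommutative division rings, which includes the twisted forms of the symplectic group in characteristic 2, and similitudes with non-square multiplier in characteristic 2. Both are settled here. Sections 3–5 iterate Wall's construction with a varying form parameter. Section 7 adapts to an imperfect residue field the methods of O'Meara [O, §93] and Jacobowitz [J].

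## 1. Forms over a division ring.

Let $D$ be a division ring with involution $a\mapsto\bar a$, and let $\epsilon=\pm1$. Spaces carrying forms are right vector spaces of finite dimension, and sesquilinear forms are linear in the second variable. Put $\omega^\dagger(x,y)=\epsilon\,\overline{\omega(y,x)}$ and
$$\Lambda_{\min}=\{a-\epsilon\bar a\},\qquad \Lambda_{\max}=\{a: a+\epsilon\bar a=0\}.$$
A *form parameter* is an additive group $\Lambda$ between these two with $\bar a\Lambda a\subset\Lambda$ for all $a$.

A *$\Lambda$-space* is a space $E$ with maps $f=\omega+\omega^\dagger$ and $q(x)=\omega(x,x)+\Lambda\in D/\Lambda$, for some sesquilinear $\omega$ which is not part of the data. Thus
$$q(xa)=\bar a q(x)a,\qquad q(x+y)=q(x)+q(y)+f(x,y).\tag{1}$$
It is non-degenerate if $f$ is. Its group of isometries is $\mathrm U(E)$. For $D=K$ with trivial involution, $\epsilon=-1$, $\Lambda=K$ gives the symplectic group, and $\epsilon=1$, $\Lambda=0$ gives the orthogonal groups. If $\Lambda\subset\Lambda'$, we may consider $E$ *modulo* $\Lambda'$.

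We use Witt's theorem [HO, §6.2]:

> *In a non-degenerate $\Lambda$-space, every linear bijection between subspaces which preserves $f$ and $q$ extends to an isometry of the whole space.*

It implies cancellation and the uniqueness of the anisotropic part. We write $H^m$ for the hyperbolic space of dimension $2m$. If $E$ is non-degenerate and $f,q$ vanish on a subspace $R$ of dimension $m$, then $E\cong H^m\perp R^\perp/R$.

For form parameters $\Lambda\subset\Lambda'$, the rule $c\cdot a=\bar aca$ makes $\Lambda'/\Lambda$ a right vector space over $D$. The following maps are then linear:

- the restriction of $q$ to the radical of $f$;
- the difference of two maps $q$ belonging to the same $f$;
- the map $x\mapsto\delta(x,x)\in\Lambda_{\max}/\Lambda_{\min}$, for a form with $\delta^\dagger=-\delta$.

If the last map is zero, then $\delta=\eta-\eta^\dagger$ for a form $\eta$ with triangular matrix.

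## 2. Separation of the part that is already known.

We consider two problems:

(a) conjugacy in $\mathrm U(E)$, for a non-degenerate $\Lambda$-space $E$;

(b) conjugacy under $\mathrm{Sp}_n(K)$ of similitudes with a given multiplier $\mu$, that is, of maps with $f(ux,uy)=\mu f(x,y)$.

Let $*$ denote the adjoint for $f$. In (a) put $t=1-u$. That $u$ is an isometry means
$$f(tx,y)+f(x,ty)=f(tx,ty),\qquad q(tx)=f(x,tx)+\Lambda.\tag{2}$$
Since $t^*=-u^{-1}t$, the Fitting decomposition $E=E^{\rm nil}\oplus E^{\rm inv}$ for $t$ is orthogonal. In (b), in characteristic 2, we use instead the Fitting decomposition for the self-adjoint map $s=u+\mu u^{-1}$. In (b), in other characteristics, we put $E^{\rm inv}=E$.

The treatment of $E^{\rm inv}$ is known ([W], [QSS]); we recall it. Let $\mathcal A$ be the ring of endomorphisms of $E^{\rm inv}$ commuting with $u$. Its radical $J$ is nilpotent. It has a central element $c$ with $c+c^*=1$, namely $t^{-1}$, $us^{-1}$ or $\frac12$.

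In (a), $q$ is determined on $E^{\rm inv}$ by $f$ and $u$, by (2). A second structure on the same module is therefore given by $f(ax,y)$ for a unit $a=a^*$ of $\mathcal A$. It is isomorphic to the first exactly when $g^*ag=1$ for some unit $g$.

It suffices to solve this equation modulo $J$. Indeed, if $a=1+z$ with $z\in J^i$, then $(1-cz)^*a(1-cz)\equiv1 \pmod{J^{2i}}$. As $\mathcal A/J$ is semisimple, the condition is an equivalence of Hermitian forms over division rings. We call these forms, together with the similarity class of $u$ on $E^{\rm inv}$, the *classical invariants*.

If $\mu=\nu^2$ in (b), then $u/\nu$ falls under (a). Two cases remain.

*First case:* $u\in\mathrm U(E)$ is unipotent.

*Second case:* $K$ has characteristic 2, $\mu$ is not a square, and $s$ is nilpotent.

## 3. First case, definition of the invariants.

We begin with Wall's construction. Put $W=tE$, so that $W^\perp=\ker t$. The formula $\omega(tx,y)=f(x,y)$ $(x\in E,\ y\in W)$ defines a non-degenerate form on $W$, the *Wall form* of $u$. By (2),
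$$\omega+\omega^\dagger=f|_W,\qquad \omega(y,y)\in q(y).\tag{3}$$
Conversely, let $\omega$ be a non-degenerate form satisfying (3) on a subspace $W$. The same formula defines a surjection $t:E\to W$ satisfying (2), so $\omega$ is the Wall form of the isometry $1-t$.

An isometry between the Wall forms of $u$ and $u'$ preserves $f$ and $q$. By Witt's theorem it extends to an element $g$ of $\mathrm U(E)$, and the defining formula gives $gt=t'g$ for any such extension.

Now let $\omega$ be any non-degenerate sesquilinear form on a space $W$. Put $f=\omega+\omega^\dagger$, define $t$ by the first of the following formulas, and put $u=1-t$. The second formula then follows:
$$\omega(tx,y)=f(x,y),\qquad \omega(x,ty)=-f(x,uy).\tag{4}$$
Applying $\omega(ux,y)=-\omega^\dagger(x,y)$ twice shows that $u$ preserves $\omega$. We call $\omega$ *unipotent* if $t$ is nilpotent.

The radical of $f$ is $R=\ker t$. By (4) and a count of dimensions, $tW$ is both the left and the right orthogonal of $R$ for $\omega$. Hence $\omega$ induces on
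$$B=R/(R\cap tW)$$
a non-degenerate form $b$ with $b^\dagger=-b$, that is, a $(-\epsilon)$-Hermitian form. The set
$$\Lambda(B)=\{b(z,z):z\in B\}+\Lambda_{\min}$$
is a form parameter. With $f$ and $y\mapsto\omega(y,y)+\Lambda(B)$, the quotient $W/R$ is a non-degenerate $\Lambda(B)$-space, on which $u$ acts as an isometry. We call $(W/R,u)$ the *derived pair*.

Start from $E_0=E$, $\Lambda_0=\Lambda$ and a unipotent $u$. The Wall form of $(E_{k-1},u)$ gives a Hermitian space $B_k$, a parameter $\Lambda_k=\Lambda(B_k)$ and a derived pair $(E_k,u)$. To make these explicit, put
$$V_i=\ker t^i/(\ker t^{i-1}+t\ker t^{i+1}).$$
Its dimension $n_i$ is the number of Jordan blocks of size $i$. Transport by $t^k$ gives, for $k\ge1$,
$$\begin{aligned}
B_k&=V_{2k}, & b_k(x,y)&=f(t^{k-1}x,t^ky),\\
E_k&=E/\ker t^{2k}, & f_k(x,y)&=f(t^kx,t^ky),\qquad q_k(x)=f(t^{k-1}x,t^kx)+\Lambda_k .
\end{aligned}\tag{5}$$

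These invariants are not independent. In $E_{k-1}$, the space $R=W\cap W^\perp$ has dimension $m_k=\sum_{i\ge2k}n_i$, and $q_{k-1}$ vanishes on it modulo $\Lambda_{k-1}+\Lambda_k$. Moreover $R^\perp/R=W/R\perp W^\perp/R$. Therefore
$$E_{k-1}\cong E_k\perp A_k\perp H^{m_k}\quad\text{modulo }\Lambda_{k-1}+\Lambda_k.\tag{6}$$
Here $A_k=W^\perp/R=V_{2k-1}$ is a non-degenerate $(\Lambda_{k-1}+\Lambda_k)$-space of dimension $n_{2k-1}$.

## 4. First case, completeness of the invariants.

We shall prove:

> I) *Let $(W,\omega)$ and $(W',\omega')$ be unipotent forms. Let $\beta:B\to B'$ be an isometry and $\gamma$ an isomorphism of the derived pairs. Then some isometry from $\omega$ to $\omega'$ induces $\beta$ and $\gamma$.*

Put $R_0=R\cap tW$ and write $R=Z\oplus R_0$, so that $Z\cong B$. Since $Z\subset R$, its left and right orthogonals coincide; call this space $Y$. Then
$$W=Z\perp Y,\qquad R\cap Y=R_0\subset tY=tW,\qquad Y/R_0=W/R .$$
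Decompose $W'$ in the same way.

We first lift $\gamma$. Take generators $y_i$ of the chains of a Jordan basis of $Y$, the chains having lengths $l_i$. Choose $y_i'\in Y'$ above $\gamma(y_i+R)$. Then $t^{l_i-1}y_i'\in R'$, so $t^{l_i}y_i'=0$. Thus $y_i\mapsto y_i'$ defines a map $Y\to Y'$ commuting with $t$ and lifting $\gamma$. It is onto because $R_0'\subset tY'$. By symmetry the dimensions agree, so it is bijective.

Use this map and $\beta$ to identify $W$ with $W'$. The forms $\omega,\omega'$ now have the same $f$, $t$, $Z$, $Y$, and they agree on $Z$. The difference $\delta=\omega'-\omega$ satisfies $\delta^\dagger=-\delta$. By (4) it is a form on $C=Y/tY$. Since $\gamma$ is an isometry, $\delta(y,y)\in\Lambda(B)$.

The linear map $z\mapsto b(z,z)$ takes $Z$ onto $\Lambda(B)/\Lambda_{\min}$. So there is a linear $\phi:C\to Z$ with $\delta(y,y)\equiv b(\phi y,\phi y)\pmod{\Lambda_{\min}}$. By section 1 there is a form $\eta$ on $C$ with
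$$\delta(x,y)=b(\phi x,\phi y)+\eta(x,y)-\eta^\dagger(x,y).$$
The form $\omega$ puts $R_0$ and $C$ in duality. Define $\psi:C\to R_0$ and $\chi:Z\to R_0$ by
$$\omega(\psi x,y)=\eta(x,y),\qquad \omega(\chi z,y)=-b(z,\phi y).$$
As $\psi y\in R$, we also have $\omega(x,\psi y)=-\eta^\dagger(x,y)$. Put
$$g(y)=y+\phi y+\psi y\quad(y\in Y),\qquad g(z)=z+\chi z\quad(z\in Z).$$
Since $R_0$ is orthogonal to $R$, we find for $x,y\in Y$ and $z,z'\in Z$
$$\omega(gx,gy)=\omega(x,y)+\delta(x,y),\qquad \omega(gz,gy)=0,\qquad \omega(gz,gz')=b(z,z').$$
Also $\omega(gy,gz)=0$, because $gz\in R$. So $g$ is an isometry from $\omega'$ to $\omega$. It induces the identity on $B$ and on $W/R$, which proves I).

Suppose now that unipotent $u,u'\in\mathrm U(E)$ have isometric $B_k$ and isometric $E_k$ for all $k\ge1$. By induction on the dimension, taken over all form parameters, their derived pairs are isomorphic. By I) their Wall forms are isometric. Hence:

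> *The spaces $B_k$ and $E_k$ $(k\ge1)$ determine the conjugacy class of a unipotent element of $\mathrm U(E)$.*

## 5. First case, construction of an element with given invariants.

Two auxiliary results are needed.

> II) *Let $B$ be a non-degenerate $(-\epsilon)$-Hermitian space, and $u$ a unipotent isometry of a non-degenerate $\Lambda(B)$-space $E_1$. Some unipotent form has Hermitian space $B$ and derived pair $(E_1,u)$.*

Lengthen each Jordan block of $E_1$ by one. This gives a space $Y$ with a nilpotent $t$ such that $\ker t\subset tY$ and $Y/\ker t=E_1$. Pull $f$ and $q$ back to $Y$.

On a complement of $tY$ choose $\omega$ satisfying (3), and extend it to $Y$ by the formulas (4). These are well defined because $\ker t$ is the radical of $f$. They agree on $tY\times tY$ because $u$ preserves $f$. By (1) and (2), the relations (3) hold on all of $Y$.

Suppose $\omega(Y,y)=0$. The first formula of (4) gives $y\in\ker t$, so $y=tx$ for some $x$. The second gives $ux\in\ker t$, whence $y=0$. So $\omega$ is non-degenerate, and $B\perp Y$ is the required form.

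> III) *Let $W$ be a $\Lambda$-space with radical $R$, and define $\Lambda'$ by $\Lambda'/\Lambda=q(R)$. If $W$ embeds modulo $\Lambda'$ in a non-degenerate $\Lambda$-space $E$, then it embeds in $E$ as a $\Lambda$-space.*

Let $j$ be the given embedding. The map $x\mapsto q(jx)-q(x)$ is linear with values in $q(R)$. It therefore equals $q(\rho x)$ for a linear $\rho:W\to R$. With $g=1+\rho$ we have
$$q(jx)=q(gx),\qquad f(jx,jy)=f(gx,gy).$$
Write $W=N\oplus W_1$, where $N=\ker g$ has dimension $d$. Then $gW\cong jW_1$. The space $jN$ is orthogonal to $jW$, and $q$ vanishes on it.

Choose vectors in $(jW_1)^\perp$ dual to a basis of $jN$. Together with $jN$ they span a copy of $H^d$ orthogonal to $jW_1$. Let $e_i,e_i'$ be a hyperbolic basis of it, with $f(e_i',e_i)=1$.

Since $gW+R=W$, we can write $W=gW\oplus R'$ with $R'\subset R$ of dimension $d$. Take a basis $z_i$ of $R'$ and elements $a_i\in q(z_i)$; these lie in $\Lambda_{\max}$. Then $z_i\mapsto e_i'+e_ia_i$ embeds $R'$ in $H^d$. This proves III).

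Now let numbers $n_i$ and non-degenerate spaces $B_k,E_k$ be given, almost all zero, with $\dim B_k=n_{2k}$ and $E_0=E$. Assume that (6) holds with some $A_k$ of dimension $n_{2k-1}$.

By induction on the largest $i$ with $n_i\ne0$, the system $(n_{i+2},B_{k+1},E_{k+1})$ belongs to a unipotent isometry of $E_1$. Apply II) to it and to $B_1$. We obtain a unipotent form $(W,\omega)$ with $\dim R=m_1$, which we regard as a $\Lambda$-space.

Modulo $\Lambda+\Lambda_1$, the space $W$ is the sum of $E_1$ and a space of dimension $m_1$ with zero forms. By (6) it embeds in $E$ modulo $\Lambda+\Lambda_1$, and by III) it embeds in $E$. So $\omega$ is the Wall form of a unipotent $u\in\mathrm U(E)$. This $u$ has the given $B_k$, $E_k$ and $n_i$ $(i\ge2)$, and comparison of dimensions in (6) gives $n_1$. Hence:

> *The relations (6) are the only relations between the invariants.*

## 6. Second case, passage to Hermitian lattices.

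Now $K$ has characteristic 2, $f$ is alternating, $\mu\notin K^2$, and $s=u+u^*$ is nilpotent. Let $X$ be an indeterminate. For $k\ge1$ put
$$Q_k(x)=f(s^{k-1}ux,x),\qquad P_k=XQ_k+Q_{k+1}.\tag{7}$$
The polar form of $Q_k$ is $f(s^kx,y)$, which is therefore alternating. We regard $P_k$ as a quadratic form on $E\otimes K(X)$.

The space $\ker s^k/(\ker s^{k-1}+s\ker s^{k+1})$ is a vector space over $K'=K(\sqrt\mu)$, with $\sqrt\mu$ acting as $u$. It carries the symmetric $K'$-bilinear form
$$\beta_k(x,y)=f(s^{k-1}ux,y)+f(s^{k-1}x,y)\sqrt\mu .\tag{8}$$
The values $\beta_k(x,x)=Q_k(x)$ form a subspace $\Delta_k$ of $K$ over $K^2(\mu)$. We put $\Delta_0=K$.

Let $S=K[[X]]$ and $O=S[\xi]$, where $\xi^2+X\xi+\mu=0$. Let $F\subset L$ be their fields of fractions. Then $L/F$ is separable, with $\bar\xi=\xi+X$. The ring $O$ is a discrete valuation ring with prime element $X$ and residue field $K'$. From $\operatorname{Tr}(a+b\xi)=bX$ we get
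$$\operatorname{Tr}O=XS,\qquad \operatorname{Tr}(zO)\subset XS\iff z\in O.\tag{9}$$

Make $E$ an $O$-module by letting $X,\xi$ act as $s,u$. Using $u^*=u+s$, one verifies that
$$h(x,y)=\sum_{j\ge1}X^{-j}\bigl(f(s^{j-1}ux,y)+f(s^{j-1}x,y)\,\xi\bigr)$$
is a Hermitian form with values in $L/O$. We recover $f$ as the coefficient of $X^{-1}\xi$. So $h$ is non-degenerate, and the conjugacy problem is the isometry problem for $(E,h)$. Moreover
$$h(x,x)=\sum_{j\ge1}X^{-j}Q_j(x).\tag{10}$$

We have $E=\perp_k E_{(k)}$ with $E_{(k)}$ free over $O/X^k$. Indeed, in a decomposition of the module the summand of highest exponent is non-degenerate, and can be split off. By (10), a Gram matrix of $E_{(k)}$ lifts to a Hermitian matrix $X^{-k}G_k$ over $L$. Here $G_k$ is invertible over $O$, and its reduction modulo $X$ is a matrix of $\beta_k$.

A Hermitian $O$-lattice has *level $k$* if its Gram matrix is $X^{-k}G$ with $G$ invertible over $O$. Every non-degenerate lattice is an orthogonal sum of such lattices, and the rank at each level is an invariant [J]. Call a lattice of level $k$ *admissible* if all its values $h(x,x)$ lie in
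$$\Gamma_k=X^{-k}(\Delta_k+XS).$$
By (9) it suffices to test this on a basis.

The matrices $X^{-k}G_k$ define admissible lattices $M_k$. With $M=\perp_k M_k$ we have
$$E\cong M/M^\#,\qquad M^\#=\{x:h(x,M)\subset O\}.$$
Adding a lattice of level 0 to $M$ does not change this quotient.

## 7. A criterion for the equivalence of the lattices.

Let $H_k$ be the plane with isotropic basis $e,e^*$ and $h(e,e^*)=X^{-k}$.

> IV) *If $H_k\perp N_1\cong H_k\perp N_2$, then $N_1\cong N_2$.*

Rescale so that $k=0$. We then have one lattice $N$ with two hyperbolic pairs $e_1,e_1^*$ and $e_2,e_2^*$. Call $v\in N$ *good* if $h(v,v)=0$ and $h(v,N)\subset O$. If $v,w$ are good and $h(v,w)$ is a unit, they span an orthogonal summand of $N$. Its complement is isometric both to $v^\perp/Ov$ and to $w^\perp/Ow$.

We are therefore done if one of the four products between the two pairs is a unit. Otherwise put
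$$z=e_1^*+e_2^*,\qquad w=z+e_1\,h(e_1^*,e_2^*)/h(z,e_1).$$
Then $w$ is good, and $h(e_1,w)$ and $h(e_2,w)$ are units. So $N_1\cong w^\perp/Ow\cong N_2$.

Write $N\sim N'$ if the two lattices become isometric after planes $H_k$ $(k\ge1)$ and lattices of level 0 are added to each. Call $N$ *negligible* if $N\otimes L$ is hyperbolic and $N=N_k\perp N_{k+1}$ for some $k\ge0$, with $N_j$ admissible of level $j$ (possibly zero).

> V) *If $N$ is negligible, then $M\perp N\sim M$.*

All $x\in N$ satisfy $h(x,x)\in\Gamma_{k+1}$. Those with $h(x,N)\subset X^{-k}O$ lie in $N_k\perp XN_{k+1}$, and so satisfy $h(x,x)\in\Gamma_k$. Thus every orthogonal summand of $N$ of level $k$ or $k+1$ is admissible.

Let $e\in N$ be primitive and isotropic. If its component in $N_{k+1}$ is primitive, choose $e'\in N_{k+1}$ with $h(e,e')=X^{-k-1}$. Otherwise $h(e,N)=X^{-k}O$ and its component in $N_k$ is primitive; choose $e'\in N_k$ with $h(e,e')=X^{-k}$. In both cases $e,e'$ span an admissible orthogonal summand with negligible complement.

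By induction we may thus assume that $N$ is such a plane, of level $j$. The case $j=0$ is trivial. For $j\ge1$, the definition of $\Delta_j$ gives $y\in M_j$ with $h(y,y)\equiv h(e',e')\pmod{X^{1-j}S}$. By (9), $e'+y+ea$ is isotropic for a suitable $a\in O$. With $e$ it spans a copy of $H_j$, which splits $M_j\perp N$ with complement isometric to $e^\perp/Oe\cong M_j$. This proves V).

The Witt group of Hermitian spaces over $L$ is killed by 2. Let $\mathcal W_k$ be the subgroup of classes of admissible lattices of level $k$. Let $u'$ be a second similitude with $\beta_k'\cong\beta_k$ for all $k$, so that $\Delta'_k=\Delta_k$. Let $M'$ be its lattice, and put
$$d_k=\sum_{j>k}[M_j\perp M_j']\qquad(k\ge0).$$

> VI) *If $d_k\in\mathcal W_k$ for all $k\ge1$, then $u$ and $u'$ are conjugate.*

First we show $d_0\in\mathcal W_0$. Multiplying a lattice by $X$ lowers its level by 2. So $d_0$ is represented by the sum of a lattice of level 0 and a lattice $N$ of level 1 with reduced form $\beta\perp\beta$, where $\beta=\perp_{j\text{ odd}}\beta_j$. On the inverse image in $N$ of the diagonal of $\beta\perp\beta$, the form $h$ is integral with unit determinant. This is a lattice of level 0, and all such lattices are admissible.

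Next, $d_k=d_{k+1}+[M_{k+1}\perp M'_{k+1}]$ also lies in $\mathcal W_{k+1}$. For each $k\ge0$, represent $d_k$ by admissible lattices $C_k$ of level $k$ and $C_k'$ of level $k+1$, both zero for large $k$. The lattices
$$C_k\perp C_k',\qquad M_k'\perp M_k',\qquad N_{k+1}=M_{k+1}\perp M_{k+1}'\perp C_k'\perp C_{k+1}$$
are negligible. Regrouping the summands gives
$$M'\perp C_0\perp\bigl(\perp_{k\ge1}N_k\bigr)\;\cong\;M\perp(M'\perp M')\perp\bigl(\perp_{k\ge0}(C_k\perp C_k')\bigr).$$
By V), applied to $M$ and to $M'$, we get $M\sim M'$.

The ranks of $M_k$ and $M_k'$ agree, so equally many planes $H_k$ have been added on each side. Cancel them by IV). Then $M$ and $M'$ become isometric after adding only lattices of level 0, so $M/M^\#\cong M'/M'^\#$. This proves VI).

## 8. The criterion in terms of the pencils.

We continue to assume $\beta_j\cong\beta_j'$ for all $j$. Fix $k\ge1$. We shall prove:

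> VII) *If $P_k\cong P_k'$ over $K(X)$, then $d_k\in\mathcal W_k$.*

Let $\Omega=X\Delta_k((X^2))$ be the set of odd Laurent series with coefficients in $\Delta_k$. It is a form parameter for quadratic forms over $F$. It is stable under $\mu$, and its nonzero elements have odd valuation.

Call a quadratic form over $F$ *unramified* if it takes values in $S$ on some $S$-lattice which is self-dual for its polar form. To a Hermitian space over $L$ we attach the quadratic form $\theta(x)=X^{k-1}h(x,x)$ over $F$.

*(a) The form $\theta$ attached to $d_k$ is Witt equivalent modulo $\Omega$ to an unramified form.*

Identify $\bar E=E/\ker s^k$ with $\bigoplus_{j>k}E_{(j)}/s^{j-k}E_{(j)}$. As $Q_i(sx)=Q_{i+2}(x)$, the forms $Q_i$ with $i\ge k$ descend to these summands. In particular $P_k$ gives a non-degenerate form $\bar P$ on $\bar E\otimes F$.

On $E\otimes F$, the polar form of $P_k$ is $f(s^k(X+s)x,y)$. Its radical is $\ker s^k\otimes F$, where $P_k$ takes values in $\Omega$. The hypothesis therefore gives $\bar P\cong\bar P'$ modulo $\Omega$. So $\bar P\perp\bar P'$ is hyperbolic modulo $\Omega$.

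Consider the two $S$-lattices
$$T=\perp_{j>k}M_j\ \text{ with }\theta,\qquad T_1=(X+s)^{-1}(\bar E\otimes S)\ \text{ with }\bar P.$$
Their duals are $\perp_{j>k}X^{j-k}M_j$, by (9), and $\bar E\otimes S$. In both cases the quotient by the dual is $\bar E$, with $X$ acting as $s$; for $T_1$ the identification is $x\mapsto(X+s)^{-1}x$. In both cases the quadratic form induces on $\bar E$ the map
$$x\mapsto\sum_{i\ge0}X^{-1-i}Q_{k+i}(x)\in F/S.$$
For $T$ this follows from (10). For $T_1$ it follows from $P_k(v)=f(s^{k-1}u(X+s)v,v)$, on expanding $(X+s)^{-1}$.

The pairs in $T\oplus T_1$ with equal images in $\bar E$ thus form a lattice on which $\theta\perp\bar P$ is integral. A count of lengths shows that it is self-dual. So $\theta\perp\bar P$ is unramified, and so is $\theta'\perp\bar P'$. Adding these two forms gives (a).

*(b) If $\theta$ on a non-degenerate Hermitian space $U$ is Witt equivalent modulo $\Omega$ to an unramified form $\tau$, then $[U]\in\mathcal W_k$.*

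We use induction on $\dim U$. Suppose $\theta(x)\in\Omega$ for some $x\ne0$. If $h(x,x)=0$, split off a hyperbolic plane. Otherwise multiply $x$ by a power of $X$ so that $X^kh(x,x)$ is a unit. Its constant term lies in $\Delta_k$, so $Ox$ is admissible of level $k$. The binary form $\theta|_{Lx}$ is isotropic modulo $\Omega$, hence hyperbolic modulo $\Omega$. In both cases the induction hypothesis applies to the orthogonal complement.

We may therefore assume that $\theta$ is anisotropic modulo $\Omega$. Let $N$ be a self-dual lattice on which $\tau$ is integral. By Hensel's lemma we can split off hyperbolic planes until the reduction of $\tau$ on $N/XN$ is anisotropic. Then $\tau(x)$ has even valuation for every $x\neq0$, and $N=\{x:\tau(x)\in S\}$. In particular $\tau$ is anisotropic modulo $\Omega$.

By Witt's theorem we may now identify the two spaces so that the polar forms agree and $\theta\equiv\tau\pmod\Omega$. From $\theta(\xi x)=\mu\theta(x)$ we get
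$$\tau(\xi x)+\mu\tau(x)\in\Omega .$$
The two terms must have the same valuation, since otherwise their sum would be nonzero of even valuation. Hence $\xi N\subset N$.

So $N$ is an $O$-lattice, and by (9) it has level $k$. For $x\in N$, the element $X^kh(x,x)=X\theta(x)$ lies in $S\cap(XS+X\Omega)\subset\Delta_k+XS$. Thus $N$ is admissible. This proves (b), and VII) follows.

## 9. The classification.

If the classical invariants of $u,u'\in\mathrm U(E)$ agree, their spaces $E^{\rm nil}$ are isometric by cancellation. Sections 2–5 therefore give:

> **A.** *Let $E$ be a non-degenerate $\Lambda$-space over any division ring with involution. Two elements of $\mathrm U(E)$ are conjugate if and only if they have the same classical invariants and, for every $k\ge1$, isometric spaces $B_k$ and isometric spaces $E_k$, formed by (5) on $E^{\rm nil}$.*
>
> *The unipotent classes correspond bijectively to the systems consisting of*
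>
> *(a) integers $n_i\ge0$ $(i\ge1)$, almost all zero;*
>
> *(b) isometry classes of non-degenerate $(-\epsilon)$-Hermitian spaces $B_k$ of dimension $n_{2k}$ $(k\ge1)$;*
>
> *(c) isometry classes of non-degenerate $\Lambda_k$-spaces $E_k$ $(k\ge1)$, almost all zero, where $\Lambda_k=\Lambda(B_k)$;*
>
> *such that, with $E_0=E$ and $\Lambda_0=\Lambda$, relation (6) holds for every $k\ge1$ with some $A_k$ of dimension $n_{2k-1}$.*

The forms $\beta_k$ and $P_k$ are attached to $u$ without choices, so they are invariants. Section 2, VI) and VII) give:

> **B.** *Let $K$ be any field of characteristic 2, and let $u,u'$ be symplectic similitudes with the same non-square multiplier $\mu$. They are conjugate under $\mathrm{Sp}_n(K)$ if and only if their classical invariants agree and, for every $k\ge1$, the forms (7) and (8) on $E^{\rm nil}$ satisfy*
> $$\beta_k\cong\beta_k'\ \text{ over }K(\sqrt\mu),\qquad XQ_k+Q_{k+1}\cong XQ_k'+Q_{k+1}'\ \text{ over }K(X).$$

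Square multipliers fall under A, and other characteristics under section 2. Further, $u$ and $u'$ are conjugate in $\mathrm{GSp}_n(K)$ exactly when $(E,\lambda f,u)\cong(E,f,u')$ for some $\lambda\in K^*$. We thus have a conjugacy criterion in $\mathrm{GSp}_n(K)$ for every field.

Some special cases show what the new invariants do.

1) *The characteristic is not 2.* There is only one form parameter. By (6) and cancellation, the $E_k$ can be replaced by the $A_k$. For the symplectic group the $A_k$ are alternating and the $B_k$ symmetric. These are Springer's invariants for the eigenvalue 1, and his remaining invariants are the classical ones.

2) *$D$ is a quaternion division algebra over a field $K$ of characteristic 2,* with its standard involution. Here $\Lambda_{\min}=K$. Take $\Lambda=\Lambda_{\max}$ and $f=\langle1\rangle\perp H$, so that $\mathrm U(E)$ is a twisted form of $\mathrm{Sp}_6$.

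For a single Jordan block of size 3, all $B_k$ vanish and $E_1$ is a line with a value $a+K$. By A, every $a$ with $a+\bar a=1$ occurs. The class determines the field $K(a)$ up to isomorphism, whereas the Hermitian form on $V_3$ is always $\langle1\rangle$. For $K=\mathbb F_2((T))$ this gives infinitely many classes with the same invariants of Springer's type.

3) *The pencils in B cannot be replaced by the single forms $Q_k$.* For $\alpha\in K$ take $E=O/X^2$ with $h(1,1)=X^{-2}(1+\alpha X)$. This gives an element of $\mathrm{GSp}_4(K)$ with
$$Q_2=a^2+\mu b^2,\qquad Q_1=\alpha(a^2+\mu b^2)+ab,$$
where $a+b\sqrt\mu$ is the residue of the argument.

The values $\alpha=0$ and $\alpha=1/(1+\mu)$ give isometric $\beta_k$ and isometric $Q_k$ for all $k$, since the binary form $Q_1$ is isotropic in both cases. But a module isometry preserves $Q_2$, so it multiplies the generator by an element with $a=1$, $b=0$. It then preserves $\alpha$. The two elements are therefore not conjugate under $\mathrm{Sp}_4(K)$.

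## 10. The centralizer of a unipotent element.

The centralizer $Z(u)$ of a unipotent $u\in\mathrm U(E)$ acts on the spaces $V_i$. This gives a homomorphism
$$Z(u)\to\prod_{k\ge1}\mathrm U(A_k)\times\mathrm U(B_k),$$
where $\mathrm U(B_k)$ is the isometry group of $b_k$. The module endomorphisms of $E$ inducing zero on all $V_i$ form the radical of the endomorphism ring. The kernel of our homomorphism is therefore nilpotent.

We prove surjectivity by induction on the dimension. By I) and Witt's theorem, some element of $Z(u)$ induces any prescribed automorphisms of $B_1$ and of the derived pair. It remains to realize a given $\alpha\in\mathrm U(A_1)$ by an element which is the identity on $W$.

Write $W^\perp=R\oplus N$ and regard $\alpha$ as a map of $N$. The linear map $x\mapsto q(x)-q(\alpha x)$ has values in $(\Lambda+\Lambda_1)/\Lambda=q(R)$. So it equals $q(\rho x)$ for a linear $\rho:N\to R$. The identity on $W$ and $\alpha+\rho$ on $N$ define an isometry of $W\oplus N$. Any extension of it to $\mathrm U(E)$ preserves the Wall form, and hence commutes with $u$. We have proved:

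> **C.** *Over any division ring, the centralizer of a unipotent element of $\mathrm U(E)$ has a nilpotent normal subgroup with quotient $\prod_k\mathrm U(A_k)\times\mathrm U(B_k)$, where $A_k$ is taken with the form parameter $\Lambda_{k-1}+\Lambda_k$.*

## Summary

The Wall form of a unipotent isometry is determined by a Hermitian form and by a unipotent isometry of a smaller space, whose quadratic form is taken modulo the values of that Hermitian form. Repeating this step gives the classes, the range of their invariants and the centralizers, over every division ring.

A symplectic similitude with non-square multiplier in characteristic 2 leads instead to a Hermitian lattice over a ring with inseparable residue extension. Its class is determined by the residual bilinear forms and by certain Witt classes, which the pencils $XQ_k+Q_{k+1}$ detect. In this case we have proved that the invariants are complete, but have not determined which pencils occur.
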